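# Complete restoration of shell structure in dipolar Fermi gases by a fixed anharmonic trap

Claude

*Autonomous unpublished manuscript*

## Abstract

Calculations for up to fifteen dipolar fermions have shown that a quadrupole deformation of a two-dimensional trap can offset a tilt of the dipoles and partly revive the oscillator shells. We construct an anharmonic trap, independent of the particle number $N$, in which the revival is complete at weak coupling $g$. For every tilt angle, the exact addition energies approach those of the ideal isotropic gas, uniformly up to $N\sim g^{-p}$ for any $p<16/11$. In the upper part of this range the exchange energy per particle diverges relative to the shell spacing. For a strictly planar gas the required correction is a cubic potential. In that case we also show that a quadrupole deformation alone loses the closed-shell peaks already at $N\sim g^{-4/3}$. The proofs include all correlations in a basis extending to an arbitrary fixed multiple of the Fermi energy.

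## I. Introduction

Closed shells make certain particle numbers unusually stable. In a two-dimensional harmonic confinement they have been observed with electrons in quantum dots [1] and with cold atoms [2]. Interactions broaden the shells and thereby limit the size of the systems in which they survive. Dipolar interactions also single out a direction. Their exchange field deforms the Fermi surface [3,4], as measured with magnetic atoms and polar molecules [5].

Bengtsson *et al.* [6] found that this anisotropy and a deformation of the trap can work against each other. Their configuration-interaction results for $N\le15$, at one deformation and one coupling, show a partial revival of the closed-shell peaks near a dipolar angle of $50^\circ$. The peaks still decrease with $N$.

Analytical work has addressed neighbouring questions. The semiclassical theory of tilted dipoles [7] describes the smooth ground state, without shell effects. Le Doussal, Smith and Argaman [8] obtained closed-shell energies to first order in isotropic power-law interactions. The splitting of oscillator shells by contact interactions has been studied in mean-field theory [9].

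Here we ask whether a single static trap can remove the broadening of all shells at once, and we show that it can. For a particle at the Fermi energy, the exchange field depends on the momentum alone. Oscillator motion turns position into momentum after a quarter period, so the orbit average of this field is cancelled by a potential of the same functional form. The main task is to control correlations, since second differences of a large total energy are needed to a small fraction of the shell spacing.

We use Weinstein's averaging method [10] for the mean field. For the correlations we dress the fermion operators with cubic terms and bound these by anticommutators. Both devices appear in the work of Giacomelli *et al.* on the energy of the dilute Fermi gas [11], and the second also in Ref. [12]. Here they serve to determine the particle number exactly.

Section II defines the model, and Sec. III treats the mean field and the residual interaction. Section IV derives two properties of the exact ground states. The results on shell structure are proved in Sec. V, and Sec. VI concludes.

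## II. Tilted dipoles in a quasi two-dimensional trap

We use in-plane oscillator units, $\hbar=M=\omega_\perp=1$. Shell $k=1,2,\dots$ of $h_0=(-\nabla^2+r^2)/2$ has energy $k$ and contains $k$ orbitals. For spin-polarized fermions the magic numbers are $N_n=n(n+1)/2$.

The dipoles lie in the $xz$-plane at an angle $\Theta$ to the $x$-axis. Their coupling is $g=D^2/(\hbar\omega_\perp l_\perp^3)$ in the notation of Ref. [6]. After averaging over the axial ground state of width $l_z$, the interaction has the Fourier transform

$$
\hat V(\mathbf q)=-2\pi g\,q\,e^{q^2l_z^2/2}\operatorname{erfc}(ql_z/\sqrt2)\,(v_0-v_2\cos2\phi_q), \tag{1}
$$

where $v_0=1-\frac32\cos^2\Theta$ and $v_2=\frac12\cos^2\Theta$. We have dropped a constant, which does not act on polarized fermions. The Hamiltonian is

$$
H=\sum_i\,[h_{0,i}+U(\mathbf r_i)]+\sum_{i<j}V(\mathbf r_i-\mathbf r_j), \tag{2}
$$

where $U$ is the deviation from the isotropic trap.

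To study shell $n$, we restrict $H$ to the lowest $\Lambda n$ shells, with an arbitrary fixed integer $\Lambda\ge2$. The projector on these orbitals is $\Pi$. Some regularization is needed if $l_z=0$ is to be included, because an attractive $r^{-3}$ potential has no ground state. Let $E_0(N)$ be the exact, full configuration-interaction ground-state energy in this basis, and let

$$
\mu_N=E_0(N)-E_0(N-1),\qquad \Delta_2(N)=\mu_{N+1}-\mu_N. \tag{3}
$$

The ideal isotropic gas has $\Delta_2=1$ at the magic numbers and $\Delta_2=0$ elsewhere.

We assume $l_z\sqrt n\le1$, so that the Fermi energy does not exceed the axial level spacing. Positions and momenta divided by $\sqrt n$ are denoted by $\mathbf x$ and $\mathbf p$, and we write

$$
\lambda=gn^{3/2},\qquad \hat V(\mathbf q)=\frac\lambda n\,v(\mathbf q/\sqrt n),\qquad U(\mathbf r)=\mathcal U(\mathbf r/\sqrt n). \tag{4}
$$

The parameter $\lambda$ measures the exchange energy per particle in units of the shell spacing.

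Large arguments of $v$ and $\mathcal U$ are irrelevant. Any momentum component $P$ obeys $\|P^n\Pi\|\le[2(\Lambda+1)n]^{n/2}$, which gives

$$
\|\Pi e^{i\mathbf q\cdot\mathbf r}\Pi\|\le2\,[8(\Lambda+1)n/q^2]^{n/2}.
$$

The same moment bound holds for positions, and our potentials grow polynomially. We may therefore cut off $v$ and $\mathcal U$ smoothly at a large fixed radius, with an exponentially small change in all energies. The $j$th derivatives of $v(\mathbf p)$ are $O(p^{1-j})$, so that after this step

$$
|V(\mathbf r)|\lesssim\lambda(1+\sqrt n\,r)^{-3},\qquad \int V\,d^2r=0. \tag{5}
$$

Throughout, $\lambda$, $\sup|\mathcal U|$ and the Lipschitz constant of $\mathcal U$ are $\lesssim L$, where

$$
L=n^\kappa,\qquad 0\le\kappa<1/8 .
$$

The sign $\lesssim$ hides constants independent of $n$, $\Theta$ and $l_z$.

## III. The mean field and the residual interaction

### A. Mean-field levels

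We use a known bound for the two-dimensional oscillator [13]: the projector $P_k$ on shell $k$ satisfies

$$
P_k(\mathbf r,\mathbf r)\le C\quad\text{for all }k\text{ and }\mathbf r. \tag{6}
$$

Let $\Sigma[X]$ be the direct plus exchange field of a one-body density matrix $X$. Equation (5) and the Schur test give

$$
\|\Sigma[X]\|\lesssim\frac Ln\,\sup|X(\mathbf r,\mathbf r')|. \tag{7}
$$

With $\gamma_0=\sum_{k\le n}P_k$, define $h=\Pi(h_0+U+\Sigma[\gamma_0])\Pi$. On the range of $\Pi$ we have $\|h-h_0\|\lesssim L$.

Let $\mathcal E=(x^2+p^2)/2$. The oscillator orbits with $\mathcal E=1$ are parametrized by a sphere. On such an orbit the local Fermi momentum equals $p$, and the exchange field is $\lambda s(\mathbf p)$, where

$$
s(\mathbf p)=-\int_{p'\le p}\frac{d^2p'}{(2\pi)^2}\,v(\mathbf p-\mathbf p'). \tag{8}
$$

Denoting the average over one period by a bar, we define on the sphere of orbits

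$$
f=\overline{\mathcal U(\mathbf x)+\lambda s(\mathbf p)},\qquad f_-=\min f,\qquad f_+=\max f. \tag{9}
$$

**Lemma 1.** *Up to errors $O(L/\sqrt n)$, the ordered eigenvalues of $h$ below $3n/2$ are those of $\bigoplus_k(k+F_k)$, where $F_k$ is a $k\times k$ matrix of norm $\lesssim L$. For $|k-n|\le3\sqrt n$, the spectrum of $F_k$ lies in $[f_-,f_+]$. If $f$ is fixed as $n\to\infty$, the eigenvalue distribution of these $F_k$ tends to the distribution of $f$ on the sphere.*

*Proof.* Let $|\zeta\rangle$ be the coherent state at $\zeta=(\mathbf x,\mathbf p)$, and set

$$
\mathrm{Op}(a)=\Big(\frac n{2\pi}\Big)^2\int a(\zeta)\,|\zeta\rangle\langle\zeta|\,d^4\zeta .
$$

This map preserves positivity and is covariant under translations and oscillator motion. It is unitarily equivalent to $\mathcal Pa\mathcal P$, where the phase-space projector $\mathcal P$ has a Gaussian kernel of width $n^{-1/2}$. The identity $\mathcal Pab\mathcal P-\mathcal Pa\mathcal Pb\mathcal P=\mathcal P[\mathcal P,a][b,\mathcal P]\mathcal P$ and the Schur test give

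$$
\|[\mathrm{Op}(a),\mathrm{Op}(b)]\|\lesssim \mathrm{Lip}(a)\,\mathrm{Lip}(b)/n. \tag{10}
$$

In the coherent-state distribution of any state of shell $k$, the variable $n\mathcal E$ is gamma distributed with mean and variance $k+1$. By Eq. (6), the kernels of $\gamma_0$ and $\mathrm{Op}(1_{\mathcal E\le1})$ therefore differ by $O(\sqrt n)$. Replacing the former by the latter changes $\Sigma$ by $O(L/\sqrt n)$.

The density is then a smoothed Thomas-Fermi profile, of height $\lesssim n$ and gradient $\lesssim\sqrt n$. By Eq. (5), its direct field is $O(L\ln n/n)$. The exchange field is a superposition of momentum translates of $\mathrm{Op}(1_{\mathcal E\le1})$. Also, $\|U-\mathrm{Op}(\mathcal U)\|\lesssim L/\sqrt n$. Hence $h=\Pi[h_0+\mathrm{Op}(\sigma)]\Pi+O(L/\sqrt n)$, where

$$
\sigma=\mathcal U(\mathbf x)-\lambda\int_{p'^2\le2-x^2}\frac{d^2p'}{(2\pi)^2}\,v(\mathbf p-\mathbf p').
$$

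The supremum and Lipschitz constant of $\sigma$ are $\lesssim L$. Removing $\Pi$ shifts the levels below $3n/2$ by $O(L^2/n)$. This follows from the min-max principle, because the discarded block lies above $2n-CL$ and is coupled with strength $O(L)$.

Now set $B=\mathrm{Op}(\sigma-\bar\sigma)$ and

$$
G=\frac i{2\pi}\int_0^{2\pi}t\,e^{ih_0t}Be^{-ih_0t}\,dt .
$$

Then $G^\dagger=-G$ and $[G,h_0]=-B$, so

$$
e^G[h_0+\mathrm{Op}(\sigma)]e^{-G}=h_0+\mathrm{Op}(\bar\sigma)+\int_0^1e^{tG}[G,\mathrm{Op}(\bar\sigma)+tB]e^{-tG}dt .
$$

The integral is $O(L^2/n)$ by Eq. (10), and $\mathrm{Op}(\bar\sigma)$ commutes with $h_0$.

On shells with $|k-n|\le3\sqrt n$, the gamma distribution allows us to replace $\bar\sigma(\zeta)$ by $f(\zeta/\sqrt{\mathcal E})$ with error $O(L/\sqrt n)$. The resulting block is the spin-coherent-state quantization of $f$ for spin $(k-1)/2$. Its spectrum lies in $[f_-,f_+]$ by positivity. The convergence of its eigenvalue distribution is the classical limit of a large spin [14]. ∎

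### B. Normal ordering

Let $\varphi_i$ be real eigenfunctions of $h$, with energies $\epsilon_i$ and annihilation operators $c_i$. Choose $\mu=n+O(1)$, and let $\gamma$ project on all levels below $\mu$ and possibly some at $\mu$. Set $a_i=c_i$ and $\tau_i=1$ for empty levels, and $a_i=c_i^\dagger$ and $\tau_i=-1$ for filled ones. We write

$$
e_i=|\epsilon_i-\mu|,\qquad \hat e=|h-\mu|,\qquad \mathcal N=\sum_ia_i^\dagger a_i,\qquad K=\sum_ie_ia_i^\dagger a_i .
$$

For a real orbital $u$, let $a(u)=\sum_i\langle\varphi_i,u\rangle a_i$. The symbol $a^\#$ stands for $a$ or $a^\dagger$. By Wick's theorem, $H-\mu\hat N$ equals, up to a constant,

$$
\mathcal H=K+W+\mathcal R. \tag{11}
$$

Here $W$ is the normal-ordered quartic interaction, and $\mathcal R$ is the normal-ordered one-body operator with matrix $R=\Pi\,\Sigma[\gamma-\gamma_0]\,\Pi$.

Let $\chi_{\mathbf r}=\Pi(\cdot,\mathbf r)$. For real $E$ and $\omega\ge1$, Eq. (6) implies

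$$
\|(h_0-E+i\omega)^{-1}\chi_{\mathbf r}\|^2\lesssim\min(\omega^{-1},n\omega^{-2}).
$$

By the resolvent identity, the same holds for $h$ when $\omega\ge\omega_0=1+\|h-h_0\|$. Taking $\omega=\Gamma+\omega_0$ gives

$$
\|1_{|h-E|\le\Gamma}\,\chi_{\mathbf r}\|^2\lesssim\Gamma+L. \tag{12}
$$

To bound $R$, use the smoothed step

$$
\theta_0(E)=\frac12-\frac1\pi\arctan\frac{E-\mu}{\omega_0}=\frac12-\frac1\pi\,\mathrm{Re}\int_{\omega_0}^\infty\frac{d\omega}{E-\mu+i\omega}.
$$

It differs from the sharp step by $O(\omega_0/(\omega_0+|E-\mu|))$. By Eqs. (6) and (12), the kernels of $\gamma-\theta_0(h)$ and $\gamma_0-\theta_0(h_0)$ are $O(L\ln n)$. The resolvent identity gives the same bound for $\theta_0(h)-\theta_0(h_0)$. Thus

$$
\|R\|\lesssim L^2\ln n/n. \tag{13}
$$

The field operator is $a((1-\gamma)\chi_{\mathbf r})+a^\dagger(\gamma\chi_{\mathbf r})$. Consequently, $W$ is a sum of sixteen terms

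$$
\int d\nu(z)\,\vartheta(z)\;{:}a^\#(u^0_z)\,a^\#(u^1_z)\,a^\#(u^2_z)\,a^\#(u^3_z){:}\,,\qquad|\vartheta|\lesssim L. \tag{14}
$$

Here $z=(\mathbf r,\mathbf r')$ and $d\nu=n^2\lambda^{-1}|V(\mathbf r-\mathbf r')|\,d^2r\,d^2r'$. Each "leg" $u_z$ is the particle or hole part of $\chi_{\mathbf r}/\sqrt n$ or $\chi_{\mathbf r'}/\sqrt n$. Equations (5) and (6) give

$$
\|u_z\|\lesssim1,\qquad\int d\nu\,|u_z\rangle\langle u_z|\lesssim1. \tag{15}
$$

We repeatedly use $\|a^\#(u)\|=\|u\|$ and two consequences of Eq. (15), valid for any state $\Psi$ and any vectors $\xi_z$:

$$
\int d\nu\,\|a(u_z)\Psi\|^2\lesssim\langle\mathcal N\rangle,\qquad
\Big\|\int d\nu\;u_z\otimes\xi_z\Big\|^2\lesssim\int d\nu\,\|\xi_z\|^2. \tag{16}
$$

### C. Cubic operators

Consider $X=\int d\nu\,\theta(z)\,a^\#(u^1_z)a^\#(u^2_z)a^\#(u^3_z)$, where the legs obey Eq. (15) and $\|u_z^j\|^2\le\rho$. With $\|\theta\|$ the norm in $L^2(\nu)$, we have

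$$
\|X\|\lesssim\rho\|\theta\|. \tag{17}
$$

To see this, write $\{X,X^\dagger\}$ as an integral over $z$ and $z'$, and move all factors at $z'$ to the right. The uncontracted terms cancel. Every other term has $m\ge1$ contractions between $z$ and $z'$, and $3-m$ operators left at each point. Apply the Cauchy-Schwarz inequality, using the second bound in Eq. (16) for one contracted leg and the norm bound for all other legs. Each term is then $\lesssim\rho^2\|\theta\|^2$, and $\|X\|^2\le\|\{X,X^\dagger\}\|$ proves Eq. (17).

If $X$ contains only creators or only annihilators, then also

$$
\|[W+\mathcal R,X]\Psi\|\lesssim L\rho\|\theta\|\,\langle\mathcal N+1\rangle^{1/2}. \tag{18}
$$

For the proof, put $A_j=a^\dagger(u_z^j)$ and $A_j'=[W+\mathcal R,A_j]$. Equations (13) and (17) give $\|A_j'\|\lesssim L\sqrt\rho$. Equation (15) and the Cauchy-Schwarz inequality give $\|\{A_1',A_2\}\|\lesssim L\rho$. We use the identity

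$$
\begin{aligned}
{}[W+\mathcal R,A_1A_2A_3]={}&A_1(A_2'A_3+A_2A_3')-A_2A_1'A_3\\&+A_3\{A_1',A_2\}+[\{A_1',A_2\},A_3].
\end{aligned}
$$

The first three terms each consist of a creator times an operator of norm $\lesssim L\rho$. Letting the creator act to the left, we can apply the first bound in Eq. (16). The last term integrates to an operator linear in $a^\#$. By Eq. (15), its norm is

$$
\lesssim L\,\Big\|\int d\nu\,\theta\,u^1\otimes u^2\otimes u^3\Big\|\lesssim L\rho\|\theta\| .
$$

Hence $\|(\mathcal N+1)^{-1/2}[W+\mathcal R,X]\|\lesssim L\rho\|\theta\|$. The commutator changes $\mathcal N$ by at most seven, so the weight may equally stand on the right. This proves Eq. (18) for creators, and the adjoint bound covers annihilators.

## IV. Exact ground states

### A. A mean-field gap fixes the particle number

**Lemma 2.** *Let $0<\kappa<1/8$. Suppose that all $e_i\ge e_0$ for a fixed $e_0>0$, and that $\#\{i:e_i\le\Gamma\}\lesssim n\Gamma$ for all $\Gamma$. Then, for large $n$,*

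$$
\mu_N<\mu\ \text{ for all }N\le\mathrm{Tr}\,\gamma,\qquad\mu_N>\mu\ \text{ for all }N>\mathrm{Tr}\,\gamma .
$$

*Proof.* It suffices to show that every local minimum of the finite sequence $E_0(N)-\mu N$, strict or not, lies at $N=\mathrm{Tr}\,\gamma$. Let $\Psi$ be a normalized ground state at such a minimum, and set $\mathcal M=\langle\mathcal N+1\rangle$. The counting assumption gives

$$
\sum_ie_i^{-1/2}\lesssim n^{3/2},\qquad\sum_ie_i^{-1}\lesssim n\ln n,\qquad\sum_ie_i^{-m}\lesssim n\quad(m>1).
$$

*Dressed operators.* Decompose $J_i=[a_i,W]$ as $J_i^++J_i^-+J_i^0$. The three parts contain three creators, three annihilators, and the mixed terms, respectively. Each is a sum of cubic operators with $\theta=\pm\vartheta\langle u^0_z,\varphi_i\rangle$, where $u^0$ denotes the contracted leg. Thus $\|\theta\|\lesssim L$.

Let $J_i^\pm(t)$ be obtained by applying $\exp(-t\hat e)$ to the three remaining legs, and define

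$$
T_i^+=\int_0^\infty\!\exp(-te_i)J_i^+(t)\,dt,\qquad T_i^-=\int_0^\infty\!J_i^-(t)\,dt,\qquad b_i=a_i+T_i^+-T_i^- .
$$

By Eq. (12), the damped legs have $\rho\lesssim\exp(-e_0t)\min\{1,(L+1/t)/n\}$. Equations (16) and (17) then yield

$$
\|T_i^+\|\lesssim t_i\equiv\frac Ln\Big(\ln n+\frac L{e_i}\Big),\quad
\sum_i\|T_i^-\Psi\|^2\lesssim\frac{L^4}{n^2}\mathcal M,\quad
\sum_i\|J_i^0\Psi\|^2\lesssim L^2\mathcal M. \tag{19}
$$

The last two bounds use the annihilator that stands on the right of every term.

Integration by parts in $t$ gives $[T_i^+,K]=e_iT_i^+-J_i^+$ and $[T_i^-,K]=J_i^-$. Therefore

$$
[b_i,\mathcal H]=e_ib_i+e_iT_i^-+J_i^0+Z_i, \tag{20}
$$

where $Z_i=[T_i^+-T_i^-,W+\mathcal R]+[a_i,\mathcal R]$. Equations (13) and (18) give $\|Z_i\Psi\|\lesssim L^3\sqrt{\mathcal M}/n$.

*Smallness of $b_i\Psi$.* The vector $b_i\Psi$ has $N-\tau_i$ particles. Since $N$ is a local minimum, $\langle b_i\Psi,[b_i,\mathcal H]\Psi\rangle\le0$. We multiply this inequality by $e_i^{-1/2}$ and sum over $i$. With $\mathcal D=\sum_ie_i^{1/2}\|b_i\Psi\|^2$, the result is

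$$
\mathcal D\le\Big|\sum_ie_i^{-1/2}\big\langle b_i\Psi,(e_iT_i^-+Z_i+J_i^0)\Psi\big\rangle\Big|. \tag{21}
$$

Since $e_i\lesssim n$, the $T^-$ term is $\lesssim L^2n^{-3/4}\sqrt{\mathcal{DM}}$. Since $\sum_ie_i^{-3/2}\lesssim n$, the $Z$ term is $\lesssim L^3n^{-1/2}\sqrt{\mathcal{DM}}$.

In the $J^0$ term we expand $b_i$. Its $T^+$ part contributes $\lesssim L^3\sqrt{\mathcal M/n}$, because $\sum_it_i^2/e_i\lesssim L^4/n$. Its $T^-$ part contributes $\lesssim L^3\mathcal M/n$. Its $a_i$ part gives terms of the form

$$
\int d\nu\,\vartheta\,\big\langle a(\hat e^{-1/2}u^0)\,a(u^1)\Psi,\;a^\#(u^2)\,a(u^3)\Psi\big\rangle .
$$

Equation (12) implies $\|\hat e^{-1/2}u^0\|^2\lesssim L/n$, so these are $\lesssim L^{3/2}\mathcal M/\sqrt n$. Altogether,

$$
\mathcal D\lesssim\Big(\frac{L^6}n+\frac{L^{3/2}}{\sqrt n}\Big)\mathcal M+\frac{L^3}{\sqrt n}\sqrt{\mathcal M}.
$$

The definition of $b_i$ and Eq. (19) also give

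$$
\mathcal M\lesssim\mathcal D+L^2\ln^2n+L^4\mathcal M/n^2 .
$$

The coefficients of $\mathcal M$ and $\sqrt{\mathcal M}$ on the right of these two inequalities tend to zero. Hence

$$
\mathcal M\lesssim L^2\ln^2n,\qquad\mathcal D\lesssim\Big(\frac{L^8}n+\frac{L^4}{\sqrt n}\Big)\ln^2n\longrightarrow0. \tag{22}
$$

*Particle number.* Write the pure creation part of $W$ as $\sum w_{ijkl}a_i^\dagger a_j^\dagger a_k^\dagger a_l^\dagger$, with antisymmetric coefficients. Then

$$
\sum_i\tau_ia_i^\dagger T_i^+=\sum_{ijkl}\frac{\tau_i+\tau_j+\tau_k+\tau_l}{e_i+e_j+e_k+e_l}\,w_{ijkl}\,a_i^\dagger a_j^\dagger a_k^\dagger a_l^\dagger=0,
$$

because $W$ conserves the particle number. It follows that

$$
N-\mathrm{Tr}\,\gamma=\sum_i\tau_i\|a_i\Psi\|^2=\sum_i\tau_i\big\langle a_i\Psi,(b_i+T_i^-)\Psi\big\rangle .
$$

Inserting $a_i=b_i-T_i^++T_i^-$ in the term containing $b_i$, we find

$$
|N-\mathrm{Tr}\,\gamma|\lesssim\mathcal D+\Big(\mathcal D\sum_ie_i^{-1/2}t_i^2\Big)^{1/2}+\frac{L^2}n\big(\sqrt{\mathcal{DM}}+\mathcal M\big).
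$$

The sum in parentheses is $\lesssim L^2\ln^2n/\sqrt n$, so the right side tends to zero. The left side is an integer and therefore vanishes for large $n$. ∎

### B. A band of levels excludes a gap

The next statement is needed only for the comparison with harmonic traps.

**Lemma 3.** *Let $L=1$ and $N=N_n$. Fix $c>0$ and $0<\varepsilon\le1/2$, and suppose that at least $cn$ levels of $h$ lie within $\varepsilon$ of an energy $E$. For large $n$, the inequalities*

$$
\mu_N\le E-2\varepsilon,\qquad\mu_{N+1}\ge E+2\varepsilon
$$

*cannot both hold. The first fails if $E\le n-\sqrt n$, and the second fails if $E\ge n+\sqrt n$.*

*Proof.* Let $\gamma$ project on the lowest $N$ levels, and take $\mu=\epsilon_N$. Let $\Psi$ be a ground state and $\mathcal K=\langle K\rangle+n$. A unit energy interval contains $O(n)$ levels, so $\langle\mathcal N\rangle\lesssim\mathcal K$.

Split each leg at $\hat e=\Gamma\ge1$. The low part has squared norm $\lesssim\Gamma/n$, and the mean number of excitations above $\Gamma$ is at most $\mathcal K/\Gamma$. Choosing $\Gamma=n^{1-1/m}$ gives

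$$
Y_m\equiv\int d\nu\,\|a(u^1)\cdots a(u^m)\Psi\|^2\lesssim\Big[\Big(\frac\Gamma n\Big)^{m-1}+\frac1\Gamma\Big]\mathcal K\lesssim n^{-1+1/m}\mathcal K .
$$

Since $\int d\nu\,\|u_z\|^2\lesssim n^2$, Eq. (14) implies $|\langle W\rangle|\lesssim Y_2+\sqrt{Y_1Y_3}+n\sqrt{Y_3}$. Also, $|\langle\mathcal R\rangle|\le2N\|R\|\lesssim n\ln n$. Comparison with the Slater determinant of $\gamma$ gives $\langle\mathcal H\rangle\le0$, and thus

$$
\mathcal K\lesssim n\ln n+n^{-1/3}\mathcal K+n^{2/3}\sqrt{\mathcal K}.
$$

We conclude that $Y_1\lesssim\mathcal K\lesssim n^{4/3}$ and $Y_3\lesssim n^{2/3}$.

Let $S$ be the set of levels within $\varepsilon$ of $E$. Let $S'$ be its filled or its empty part, with projector $P'$. Then $\|P'u_z\|^2\lesssim1/n$ and $\int d\nu\,\|P'u_z\|^2\lesssim n$.

The operator $\sum_{S'}a_i^\dagger J_i$ has the form (14), with $P'$ applied to one leg. If the other three legs are all creators or all annihilators, the expectation value is $\lesssim\sqrt{nY_3}$. Otherwise it is $\lesssim Y_1/\sqrt n$. Both are $O(n^{5/6})$. The operator $\sum_{S'}\{a_i,J_i^\dagger\}$ is normal-ordered and quadratic, with coefficients $\langle P'u^0,P'u^1\rangle$. Its expectation value is $\lesssim\sqrt{Y_1}\lesssim n^{2/3}$. Hence $\sum_{S'}\langle a_iJ_i^\dagger\rangle=O(n^{5/6})$ as well.

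Now use $c_i\Psi$ and $c_i^\dagger\Psi$ as trial states, together with $[c_i,H]=\epsilon_ic_i+[c_i,W+\mathcal R]$. The preceding bounds and Eq. (13) give

$$
\sum_{i\in S}(\epsilon_i-\mu_N)\|c_i\Psi\|^2\le Cn^{5/6},\qquad
\sum_{i\in S}(\mu_{N+1}-\epsilon_i)\|c_i^\dagger\Psi\|^2\le Cn^{5/6}. \tag{23}
$$

If both inequalities of the lemma held, the two left sides would add up to at least $\varepsilon cn$, which is impossible.

If $E\ge n+\sqrt n$, the total occupation of $S$ is $\lesssim\mathcal K/\sqrt n=o(n)$. The second bound in Eq. (23) then suffices for a contradiction. The case $E\le n-\sqrt n$ is the same with holes. ∎

## V. Restored shell structure

### A. The compensating trap

Define

$$
U_c(\mathbf r)=\int_{|\mathbf k|\le|\mathbf r|}\frac{d^2k}{(2\pi)^2}\,\hat V(\mathbf r-\mathbf k), \tag{24}
$$

where oscillator units allow a position to serve as a momentum argument. This potential depends on $g$, $\Theta$ and $l_z$, but not on the particle number.

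For $l_z=0$ the integral is elementary. In polar coordinates centred at $\mathbf r$, the disc is $q\le2r\cos\psi$ with $|\psi|\le\pi/2$. Over this range, $\int\cos^3\psi\,d\psi=4/3$ and $\int\cos^3\psi\cos2\psi\,d\psi=4/5$. Therefore

$$
U_c(r,\phi)=-\frac{16g}{9\pi}\,r^3\Big[1-\frac32\cos^2\Theta-\frac3{10}\cos^2\Theta\cos2\phi\Big]. \tag{25}
$$

This is minus the known Fermi-surface self-energy of the uniform gas [4], with momentum replaced by position.

**Theorem 1.** *Let $U=U_c$, and fix $\Lambda\ge2$, $0<\kappa<1/8$ and $0<\varepsilon<1/2$. There is a $c>0$ such that, for all $n\ge1$, all $\Theta$, all $0\le l_z\le n^{-1/2}$ and all*

$$
0\le g\le c\,n^{-3/2+\kappa},
$$

*the exact addition energies satisfy*

$$
|\mu_N-k|<\varepsilon\qquad\text{for }N_{k-1}<N\le N_k,\quad k=n,\,n+1. \tag{26}
$$

*In particular, $|\Delta_2(N_n)-1|<2\varepsilon$, and $|\Delta_2(N)|<2\varepsilon$ for every open-shell $N$ in these two shells.*

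*Proof.* Equations (4), (8) and (24) give $\mathcal U(\mathbf x)=-\lambda s(\mathbf x)$. On every oscillator orbit $\mathbf x(t+\pi/2)=\mathbf p(t)$, so $s(\mathbf x)$ and $s(\mathbf p)$ have the same average. Thus $f$ vanishes identically.

By Lemma 1, each shell with $|k-n|\le3\sqrt n$ gives $k$ levels within $O(L/\sqrt n)$ of the energy $k$. Take $\mu=k+\varepsilon$ or $\mu=k+1-\varepsilon$, with $k\in\{n-1,n,n+1\}$. For large $n$ we have $\mathrm{Tr}\,\gamma=N_k$ and $e_i\ge\varepsilon/2$.

The counting assumption of Lemma 2 follows from Lemma 1 for $\Gamma\le\sqrt n$, and from $\|h-h_0\|\lesssim L$ for larger $\Gamma$. Lemma 2 then gives Eq. (26) for all $n$ above some $n_0$, uniformly in $c\le1$.

For $n\le n_0$, the Hamiltonian acts in a space of bounded dimension and differs from the ideal one by $O(g)$. Decreasing $c$ covers these cases. ∎

Since $N\simeq n^2/2$, one trap restores all shells up to $N\sim g^{-p}$, for any $p<16/11$. The range includes $\lambda\to\infty$, where the exchange field is much larger than the gap that is being preserved.

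### B. The limit of a quadrupole deformation

We now return to the trap of Ref. [6], which has spring constants $\alpha$ and $\alpha^{-1}$ along $x$ and $y$. A deformation that splits shell $n$ by an amount comparable to the shell spacing has $\alpha=1+\delta/n$. It corresponds to $\mathcal U=\frac\delta2(x_1^2-x_2^2)+O(1/n)$. The remainder is absorbed in the error of Lemma 1, and we omit it from $f$.

**Theorem 2.** *Keep $\lambda$, $\delta$, $\Theta$ and $l_z\sqrt n$ fixed, and let $w=f_+-f_-$. If $w<1$, then $\Delta_2(N_n)\to1-w$ as $n\to\infty$. If $w\ge1$, then $\limsup_{n\to\infty}\Delta_2(N_n)\le0$.*

*Proof.* The function $f$ is continuous on a connected compact set. By Lemma 1, every point of a band $k+[f_-,f_+]$ with $|k-n|\le2\sqrt n$ has at least $cn$ levels within a distance $\varepsilon$. Here $c>0$ depends on $\varepsilon$ but not on $n$ or on the point.

Let $w<1$. Lemma 2 gives $\mu_{N_n}\le n+f_++o(1)$ and $\mu_{N_n+1}\ge n+1+f_--o(1)$. Lemma 3, applied at these two band edges, gives the reverse inequalities.

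Let $w\ge1$, so that the bands leave no gaps. Lemma 3 at $E=n\pm\sqrt n$ gives $\mu_{N_n}>n-\sqrt n-2\varepsilon$ and $\mu_{N_n+1}<n+\sqrt n+2\varepsilon$. If $\Delta_2(N_n)\ge4\varepsilon$, the same lemma at $E=(\mu_{N_n}+\mu_{N_n+1})/2$ gives a contradiction. ∎

We evaluate $w$ for $l_z=0$. An orbit is an ellipse with squared semi-axes $1\pm y$, where $0\le y\le1$, and with orientation $\beta$. Let angular brackets denote the average over $\psi\in[0,2\pi]$, and define

$$
I_0(y)=\big\langle(1+y\cos\psi)^{3/2}\big\rangle,\qquad I_2(y)=\big\langle(y+\cos\psi)(1+y\cos\psi)^{1/2}\big\rangle .
$$

The orbit averages of $p^3$, $p^3\cos2\phi_p$ and $x_1^2-x_2^2$ are $I_0$, $I_2\cos2\beta$ and $y\cos2\beta$, respectively. The function $I_0$ increases from $1$ to $c_*=8\sqrt2/(3\pi)\approx1.2004$, and $I_2(1)=c_*$. Thus

$$
f=\frac{16\lambda}{9\pi}\Big[v_0I_0-\frac35v_2\,(I_2-c_*y)\cos2\beta\Big]+\frac{\delta-\delta_*}2\,y\cos2\beta, \tag{27}
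$$

where

$$
\delta_*=\frac{128\sqrt2}{45\pi^2}\,\lambda\cos^2\Theta . \tag{28}
$$

The binomial series gives $I_2=\frac54y-\sum_{j\ge1}d_jy^{2j+1}$, with

$$
d_j=-\frac5{4j+4}\binom{1/2}{2j}\langle\cos^{2j}\psi\rangle>0,\qquad d_1=\frac5{128},\qquad\sum_jd_j=\frac54-c_* .
$$

Hence $I_2-c_*y=\sum_jd_j(y-y^{2j+1})$ is non-negative. It is at most $2d_1/(3\sqrt3)+\sum_{j\ge2}d_j<0.026$. At $y=1/2$ it is at least $\frac38(\frac54-c_*)>0.0185$.

Comparing $y=0$ with $y=1$ in Eq. (27) gives $w\ge0.113\lambda|v_0|$. Varying $\beta$ at $y=1$ gives $w\ge|\delta-\delta_*|$. Varying $\beta$ at $y=1/2$ gives $w\ge0.006\lambda\cos^2\Theta-|\delta-\delta_*|/2$. These three inequalities, together with the choice $\delta=\delta_*$ for an upper bound, yield

$$
\max\{0.113|v_0|,\;0.004\cos^2\Theta\}\;\le\;\frac{\min_\delta w}\lambda\;\le\;0.114|v_0|+0.009\cos^2\Theta . \tag{29}
$$

Equation (29) quantifies the quadrupole revival at weak coupling. At $\Theta=50^\circ$, the undeformed trap loses its peaks before $\lambda=6$. The best deformation postpones the loss to a value of $\lambda$ between 21 and 24. The compensation rule (28) reads

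$$
\alpha-1\approx0.408\,g\sqrt n\,\cos^2\Theta .
$$

At fixed $\alpha$, the compensating angle therefore moves towards $90^\circ$ as $N$ grows, which is the direction of the drift reported in Ref. [6].

The left side of Eq. (29) exceeds $0.0025$ for every $\Theta$, so the quadrupole revival is always incomplete. For any fixed $\lambda\ge400$, no choice of $\Theta$ and $\delta$ leaves a peak at $N_n$ as $n\to\infty$. Since $N_n\simeq\frac12(\lambda/g)^{4/3}$, this loss occurs at $N\sim g^{-4/3}$. At the same couplings, the trap (25) gives the full peak $\Delta_2\to1$.

## VI. Conclusions

We have shown that the fixed potential (24) restores the ideal addition spectrum of weakly interacting dipolar fermions, for closed and open shells and at every tilt angle. It cancels both the isotropic and the anisotropic broadening of each shell at the Fermi energy. In the planar limit a quadrupole deformation removes most of the anisotropic part only, and its peaks disappear at $N\sim g^{-4/3}$. The compensated trap keeps them at full height up to $N\sim g^{-p}$ for any $p<16/11$.

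The results concern weak coupling and a basis extending to a fixed, arbitrary multiple of the Fermi energy. The limiting addition energies do not depend on that multiple. We have not evaluated the constant in Theorem 1, and we make no quantitative claim for the coupling $g=0.64$ of Ref. [6].

The exponent $16/11$ comes from Eq. (22) and need not be optimal. Power counting suggests that the uncancelled second-order self-energy, of size $g^2n^2$, becomes important only at $N\sim g^{-2}$. Extending the proof to that scale remains open.
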